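\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tS}{\widetilde{\Sigma}}

\begin{document}

\title[Rays and integrals of geodesic flows]
{Rays and integrals of geodesic flows on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Bialy's theorems on integrals of geodesic
flows which satisfy condition $\aleph$. In higher genus, uncountably
many rays from each point accumulate on one and the same minimal
geodesic. This yields the non-integrability theorem at once, even for
$C^1$ integrals. On the 2-torus, the value of an integral on a ray is
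a continuous function of the direction of the ray. This yields the
invariant sections and the whole phase portrait. Neither Lagrangian
singularities nor the topology of tori in 3-manifolds are used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\Sigma$ be a closed oriented surface of genus $p\geq1$ with a
Riemannian metric $g$ of class $C^3$, and let
$\pi:T_1\Sigma\to\Sigma$ be its unit tangent bundle. An
\emph{integral} is a function $F:T_1\Sigma\to\mathbb{R}$ which is
constant on the orbits of the geodesic flow.

Kozlov \cite{Koz} proved that for $p>1$ a real-analytic integral is
constant. His argument applies to smooth integrals with finitely many
critical values, provided that the critical levels meet the fibres in
a tame way. Integrals polynomial in momenta were treated by
Kolokoltsov \cite{Kol}. Bialy \cite{Bi} removed the restriction on the
critical values and weakened the other assumption to the following.

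\begin{definition}
The function $F$ satisfies \emph{condition $\aleph$} if there is a
dense set of points $x\in\Sigma$ with this property: each connected
component of a critical level of $F$ either contains the fibre
$\pi^{-1}(x)$ or meets it in an at most countable set.
\end{definition}

The purpose of this paper is to give simpler proofs of the main
theorems of \cite{Bi}. The first of them is proved there for integrals
of class $C^3$.

\begin{theorem}
\label{genus}
If $p>1$, then a $C^1$ integral which satisfies condition $\aleph$ is
constant.
\end{theorem}

A non-constant analytic function on a circle takes each value finitely
many times, so we have:

\begin{corollary}
If $p>1$, then a $C^1$ integral which is real-analytic on each fibre
is constant.
\end{corollary}

The other theorems concern $\T=\mathbb{R}^2/\mathbb{Z}^2$. By an
\emph{invariant section} we mean the image of a continuous section of
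$T_1\T$ which is invariant under the flow. It is \emph{regular} if
$DF$ vanishes nowhere on it, and \emph{singular} otherwise. In the
next three theorems $F$ is a non-constant $C^3$ integral on $T_1\T$
satisfying condition $\aleph$.

\begin{theorem}
\label{torus}
Some regular level of $F$ contains a smooth invariant section. This
section can be chosen so that its orbits project to closed minimal
geodesics, all in one homotopy class.
\end{theorem}

\begin{theorem}
\label{zones}
Every domain in $T_1\T$ bounded by two disjoint invariant sections
contains a smooth regular invariant section.
\end{theorem}

\begin{definition}
A \emph{separatrix chain} is a closed region $X\subset T_1\T$ enclosed
between two distinct singular Lipschitz invariant sections, with two
properties. The intersection of the two sections is the union of all
periodic minimal orbits of one rational direction, and no invariant
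section meets the interior of $X$.
\end{definition}

\begin{theorem}
\label{chains}
The set of separatrix chains is at most countable. Each point outside
their union lies on exactly one invariant section. Every such section,
singular or not, is a uniform limit of regular invariant sections from
both sides. These sections form a $C^0$ foliation of the complement of
the chains.
\end{theorem}

We keep from \cite{Bi} the idea of contradicting condition $\aleph$ by
placing uncountably many rays from each point in one component of a
level. In \cite{Bi} this is achieved by studying all Liouville tori.
That study uses the singularities of their projections, a generalized
Birkhoff theorem which makes incompressible tori into sections,
compressing discs and 3-manifold topology, and a theorem that rays are
not trapped inside compressible tori. We know of no other proof of
these theorems in the literature.

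Here we look at the rays alone, and all of the tools just listed
disappear. The proof of Theorem \ref{genus} consists of Lemma
\ref{unique}, Theorem \ref{K} and Lemma \ref{criterion}. It rests on
Morse's shadowing lemma, the existence of dense hyperbolic geodesics,
and Sard's theorem for maps between surfaces. It does not need the
Liouville--Arnold theorem. For the torus we use the Liouville--Arnold
theorem, Sard's theorem and the classical ordering of minimal
geodesics, all of which are also used in \cite{Bi}.

The closest work on rays is due to Schr\"oder \cite{S1}. He showed
that in higher genus almost every pair of ideal points is joined by a
unique minimal geodesic, and he used dense hyperbolic geodesics to
show that rays with a common generic end come arbitrarily close to
each other. Lemma \ref{unique} is a weak form of his first result, and
the counting of disjoint open strips appears in his proof too. Theorem
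\ref{K} applies the idea of his second result to integrals. Theorem
\ref{direction} is akin to the connectedness and semicontinuity of
Ma\~n\'e sets, see \cite{CDI}, \cite{Be}. A phase portrait like that
of Theorem \ref{chains} was obtained under the assumption of zero
topological entropy by Glasmachers and Knieper \cite{GK}, see also
\cite{S2}. Our proofs do not depend on these results.

Section \ref{background} recalls the classical facts on minimal
geodesics. Section \ref{rays} constructs connected families of rays.
Theorems \ref{genus} and \ref{torus} are proved in Section
\ref{proofs}, and Theorems \ref{zones} and \ref{chains} in Section
\ref{separatrix}.

\section{Minimal geodesics and sections}
\label{background}

Write $\Sigma=\tS/\Gamma$, where $\tS$ is the Euclidean plane for
$p=1$ and the Poincar\'e disc for $p>1$. Denote the metric of constant
curvature by $g_0$, and lift $g$ to $\tS$. Adding the circle at
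infinity $S^1$, which for $p=1$ is the circle of directions, turns
$\tS$ into a closed disc. A unit speed $g$-geodesic in $\tS$ which
minimizes the distance between any two of its points is a \emph{ray}
if it is defined on $[0,+\infty)$, and a \emph{minimal geodesic} if it
is defined on $\mathbb{R}$. Minimal geodesics which differ by a shift
of time are identified.

\begin{theorem}[Morse \cite{Mo} for $p>1$, Hedlund \cite{He} for $p=1$]
\label{morse}
There is a constant $D$ such that every $g$-minimizing segment in
$\tS$ is within Hausdorff $g_0$-distance $D$ of the $g_0$-segment with
the same endpoints.
\end{theorem}

We use three standard facts, see also \cite[Sections 2 and 3]{S3}.

\begin{enumerate}
\item[(M1)] Every ray $\sigma$ is within Hausdorff distance $D$ of a
$g_0$-ray with the same origin, and so has an end
$\sigma(+\infty)\in S^1$. Likewise every minimal geodesic follows a
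$g_0$-geodesic and has two distinct ends. Each point of $\tS$ is
joined to each point of $S^1$ by a ray.

\item[(M2)] The end of a ray depends continuously on its initial
vector. If $\sigma_n$ are rays, $s_n\to+\infty$ and
$\sigma_n(s_n+\cdot)\to\gamma$, then $\gamma$ is a minimal geodesic,
$\sigma_n(0)\to\gamma(-\infty)$ and
$\sigma_n(+\infty)\to\gamma(+\infty)$.

\item[(M3)] Two minimal geodesics with different images meet at most
once, and transversally. Two different rays from one point do not meet
again.
\end{enumerate}

Facts (M1) and (M2) follow from Theorem \ref{morse} by passing to the
limit. For instance, in (M2) any limit of the $g_0$-segments from
$\sigma_n(s_n)$ to $\sigma_n(0)$ is a $g_0$-ray which passes within
$D$ of every $\gamma(t)$, $t\leq0$, and therefore ends at
$\gamma(-\infty)$. Fact (M3) holds because a minimizing curve has no
corners.

For higher genus we need just one more fact. Call a $g_0$-ray
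\emph{dense} if its tangent vectors project to a dense subset of the
unit tangent bundle of $(\Sigma,g_0)$.

\begin{theorem}
\label{dense}
If $p>1$, then uncountably many dense $g_0$-rays start at each point
of $\tS$.
\end{theorem}

Indeed, the geodesic flow of $g_0$ is ergodic \cite{Ho}, so almost
every $g_0$-ray is dense. The rays with a given end form a null set,
so the dense rays have uncountably many ends. Finally, hyperbolic rays
with a common end are asymptotic, so density depends only on the end.

In the rest of this section $p=1$. The forward end of a ray or a
minimal geodesic is called its \emph{direction}. A direction is
\emph{rational} if it is that of a vector of $\mathbb{Z}^2$. Let
$\R\subset T_1\T$ be the compact set of projected initial vectors of
rays. The direction is a continuous map $\rho:\R\to S^1$, constant
along forward orbits. Let $\M_\theta\subset\R$ be the compact
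invariant set of vectors tangent to minimal geodesics of direction
$\theta$.

\begin{theorem}[Hedlund \cite{He}, Bangert {\cite[Section 6]{Ba}}; see
also {\cite[Theorem II]{S2}}]
\label{order}
\mbox{}

1. If $\theta$ is irrational, then the minimal geodesics of direction
$\theta$ are pairwise disjoint.

2. Let $\theta$ be the direction of a primitive vector
$k\in\mathbb{Z}^2$. A minimal geodesic $\gamma$ of direction $\theta$
is either periodic, $\gamma+k=\gamma$, or heteroclinic. In the second
case it lies between two neighbouring periodic ones and is asymptotic
to one of them in the past and to the other in the future. The
periodic geodesics and the heteroclinics going from right to left are
pairwise disjoint. So are the periodic geodesics and the heteroclinics
going from left to right.
\end{theorem}

For rational $\theta$, let $\M_\theta^+$ and $\M_\theta^-$ be the
subsets of $\M_\theta$ given by these two families, in this order. For
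irrational $\theta$ put $\M^\pm_\theta=\M_\theta$. In both cases put
$\A_\theta=\M_\theta^+\cap\M_\theta^-$. For rational $\theta$ this is
the union of the periodic minimal orbits. We orient $S^1$ and the
fibres counterclockwise.

\begin{lemma}
\label{M}
1. The sets $\M^\pm_\theta$ are compact and $\pi$ is injective on each
of them. In particular, a vector of $\A_\theta$ is the only vector of
$\M_\theta$ in its fibre.

2. The closure of the forward orbit of any $v\in\R$ meets
$\A_{\rho(v)}$. In particular, every $\A_\theta$ is non-empty.

3. Let irrational directions $\theta_n$ tend to $\theta$ from above
(from below). Then every limit point of vectors $v_n\in\M_{\theta_n}$
lies in $\M_\theta^+$ (in $\M_\theta^-$).
\end{lemma}

\begin{proof}
Injectivity, statement 2 and the whole case of irrational $\theta$ are
immediate from Theorem \ref{order} and (M2). Let $\theta$ be rational,
and let $\gamma$ be a heteroclinic going from right to left. Its
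translates $\gamma+jk$ are disjoint, hence monotonically ordered, and
they tend to the right neighbour as $j\to+\infty$. So $\gamma+k$ is
strictly to the right of $\gamma$. For the other heteroclinics it is
strictly to the left. Thus $\M_\theta^+$ is singled out in $\M_\theta$
by the condition that no point of $\gamma+k$ is strictly to the left
of $\gamma$. This condition passes to limits, so $\M_\theta^+$ is
compact.

Now let $\gamma_n$ be a minimal geodesic whose direction $\theta_n$ is
irrational and slightly above $\theta$. The translates $\gamma_n+jk$
are again monotonically ordered, and by (M1) they are to the right of
$\gamma_n$ for large $j$. So $\gamma_n$ satisfies the same condition,
and so does any limit. The case of $\M_\theta^-$ is symmetric.
\end{proof}

The last lemma of this section is also classical. It goes back to
Birkhoff's Lipschitz estimate and to the theory of fields of
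extremals. We include a proof.

\begin{lemma}
\label{section}
Every invariant section $L$ is Lipschitz and lies in some $\M_\theta$.
\end{lemma}

\begin{proof}
If $L$ is not Lipschitz, there are $v_n,w_n\in L$ at distance
$\delta_n>0$ whose base points are at distance $o(\delta_n)$. Along a
subsequence both tend to one vector $v$, and in a chart
$(w_n-v_n)/\delta_n$ tends to a non-zero vector tangent to the fibre.
For small $|t|$ the geodesics of $w_n$ and $v_n$ then differ by
$\delta_nJ(t)+o(\delta_n)$, where $J$ is a normal Jacobi field with
$J(0)=0$ and $J'(0)\neq0$. Since $J$ changes sign, these geodesics
cross for large $n$. This is impossible for geodesics tangent to one
section.

So $L$ lifts to a Lipschitz unit vector field on the plane, whose
trajectories are geodesics. The field has no zeros. By the
Poincar\'e--Bendixson theory it has no closed trajectory, and a
transverse arc meets each trajectory at most once. A minimizing
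segment joining two points of a trajectory must therefore be tangent
to the field somewhere, and then it is a piece of that trajectory.
Hence all trajectories are minimal. They do not cross, so their
directions are equal or opposite. As $L$ is connected, $\rho$ is
constant on it.
\end{proof}

\section{Connected families of rays}
\label{rays}

In this section integrals are merely continuous, and condition
$\aleph$ plays no role. We begin with higher genus.

\begin{lemma}
\label{unique}
If $p>1$, there are distinct points $a,b\in S^1$ such that at most one
minimal geodesic goes from $a$ to $b$.
\end{lemma}

\begin{proof}
For $0<s<\pi$, say that a minimal geodesic has type $s$ if it goes
from $e^{-is}$ to $e^{is}$. Let $s<t$. A geodesic of type $t$ begins
and ends to the left of any geodesic of type $s$, so by (M3) it lies
entirely to the left of it.

Suppose that each type $s$ contains two different geodesics. Then
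there is a non-empty open set $U_s$ lying to the left of one of them
and to the right of the other. For $s<t$ the set $U_s$ is to the right
of a geodesic of type $s$, and $U_t$ is to the left of a geodesic of
type $t$. Hence $U_s\cap U_t=\emptyset$. But the disc does not contain
uncountably many disjoint non-empty open sets.
\end{proof}

\begin{theorem}
\label{K}
If $p>1$, there is a connected set $K\subset T_1\Sigma$ which meets
every fibre in an uncountable set and on which every continuous
integral is constant.
\end{theorem}

\begin{proof}
Take $a,b$ from Lemma \ref{unique}, and let $\ell$ be the
$g_0$-geodesic from $a$ to $b$. Let $r$ be any dense $g_0$-ray, and
let $\sigma$ be a ray with the same origin and the same end. By
density there are $t_n\to+\infty$ and $\tau_n\in\Gamma$ with
$\tau_nr(t_n+\cdot)\to\ell$. Therefore
$$\tau_n\sigma(0)\to a,\qquad \tau_n\sigma(+\infty)\to b.$$
By (M1) there are $s_n\to+\infty$ such that $\sigma(s_n)$ is within
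$D$ of $r(t_n)$. The points $\tau_n\sigma(s_n)$ stay bounded, so a
subsequence of $\tau_n\sigma(s_n+\cdot)$ converges. By (M2) the limit
is a minimal geodesic $\gamma$ from $a$ to $b$. By Lemma \ref{unique},
$\gamma$ does not depend on $r$ or $\sigma$.

Thus the closure in $T_1\Sigma$ of the forward orbit of each such
$\sigma$ contains the orbit of $\gamma$. Let $K$ be the union of all
these closures. Each of them is connected, a continuous integral is
constant on each of them, and they have a common point. So $K$ is
connected and the integral is constant on $K$. Rays with different
ends have different initial vectors, so by Theorem \ref{dense} the set
$K$ has uncountably many points in every fibre.
\end{proof}

On the torus we have the following counterpart. For a closed arc
$I\subset S^1$ of positive length, or for $I=S^1$, put
$\R_I=\rho^{-1}(I)$. By (M1) this set meets every fibre in an
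uncountable set.

\begin{theorem}
\label{direction}
Let $p=1$. A continuous function $\chi:\R_I\to\mathbb{R}$ which is
constant along forward orbits has the form $f\circ\rho$, with $f$
continuous on $I$. In particular, $\R_I$ is connected.
\end{theorem}

\begin{proof}
Let $v,w_n\in\R_I$ have directions $\theta,\theta_n$, where
$\theta_n\to\theta$ and $\theta_n\neq\theta$. We claim that
$\chi(w_n)\to\chi(v)$. By Lemma \ref{M} we may assume, without
changing the values of $\chi$, that $v\in\A_\theta$ and
$w_n\in\A_{\theta_n}$. Minimal geodesics with non-parallel directions
intersect. So for large $n$ there are vectors $v_n'$ on the orbit of
$v$ and $w_n'$ on the orbit of $w_n$ which lie in one fibre. Any limit
point $(v',w')$ of these pairs consists of vectors $v'\in\A_\theta$
and $w'\in\M_\theta$ in one fibre, so $v'=w'$ by Lemma \ref{M}. Hence
$$\chi(w_n)-\chi(v)=\chi(w_n')-\chi(v_n')\to0.$$

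Keeping $w_n$ fixed and varying $v$, we see that $\chi(v)$ depends
only on $\theta$. The claim then says that this dependence is
continuous. Finally, a continuous function $\R_I\to\{0,1\}$ is
automatically constant along forward orbits. It is thus a continuous
function of $\theta\in I$, and so is constant.
\end{proof}

\section{Proofs of the main theorems}
\label{proofs}

Condition $\aleph$ is used only through the next lemma.

\begin{lemma}
\label{criterion}
Let $F$ be a $C^1$ function satisfying condition $\aleph$. If $F$ is
constant on a connected set which meets every fibre in an uncountable
set, then $F$ is constant.
\end{lemma}

\begin{proof}
The given set lies in a component $C$ of a level of $F$. Suppose that
$DF$ has no zero on $C$. Then $C$ is a compact $C^1$ surface. By
Sard's theorem the map $\pi:C\to\Sigma$ has a regular value, and the
fibre over this value meets $C$ in a finite set. This is a
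contradiction, so the level is critical. By condition $\aleph$, the
set $C$ contains the fibres over a dense subset of $\Sigma$. Since $C$
is closed, $C=T_1\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
Apply Lemma \ref{criterion} to the set $K$ of Theorem \ref{K}.
\end{proof}

From now on $\Sigma=\T$, and $F$ is a non-constant $C^3$ integral
satisfying condition $\aleph$. By Theorem \ref{direction} we have
$F=f\circ\rho$ on $\R$, with $f$ continuous. Put
$$\Omega=\{\theta\in S^1:\ f(\theta)\text{ is a regular value of }F\}.$$
This set is open, because the set of critical values is compact. It is
also dense. Indeed, for each arc $I$ the set $\R_I$ is connected, so
$f$ is not constant on $I$ by Lemma \ref{criterion}. Then $f(I)$ is an
interval of positive length, and by Sard's theorem it contains a
regular value.

\begin{lemma}
\label{all}
For every $\theta$, the sets $\M_\theta^+$ and $\M_\theta^-$ are
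invariant sections. They are the uniform limits of the sections
$\M_{\theta'}$ as irrational $\theta'\in\Omega$ tend to $\theta$ from
above and from below, respectively.
\end{lemma}

\begin{proof}
First let $\theta\in\Omega$ be irrational. Take $v\in\M_\theta$, and
let $L$ be the component of the regular level $\{F=f(\theta)\}$ which
contains $v$. By the Liouville--Arnold theorem \cite[Section 49]{Ar},
$L$ is a torus on which the flow is conjugate to a linear one. The
orbit of $v$ is not closed, since its direction is irrational. So it
is dense in $L$, and $L\subset\M_\theta$. Hence $\pi$ is injective on
$L$, and $\pi(L)=\T$ by invariance of domain. Thus $\M_\theta=L$ is a
section.

Now let $\theta$ be arbitrary, and let irrational $\theta_n\in\Omega$
tend to $\theta$ from above. Each fibre meets every $\M_{\theta_n}$,
so by Lemma \ref{M} it meets $\M_\theta^+$. Therefore
$\pi:\M_\theta^+\to\T$ is a continuous bijection of compact spaces,
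and $\M_\theta^+$ is a section. The convergence is uniform because all
limit points of the sets $\M_{\theta_n}$ lie on this section. The case
of $\M_\theta^-$ is symmetric.
\end{proof}

\begin{lemma}
\label{regular}
If one of the sections $\M_\theta^\pm$ is regular, then they coincide
and are smooth. In particular, this holds for all $\theta\in\Omega$.
\end{lemma}

\begin{proof}
Suppose that $\M_\theta^+$ is regular. Near this section the level
$\{F=f(\theta)\}$ is a $C^3$ surface, and $\M_\theta^+$ is open in it
by invariance of domain. So $\M_\theta^+$ is a component of the level.
The connected set $\M_\theta^-$ lies in the same level and meets
$\M_\theta^+$ in $\A_\theta\neq\emptyset$. Hence the two sections
coincide. By Lemma \ref{section} this surface is a Lipschitz graph. It
is therefore nowhere tangent to the fibres, and it is a $C^3$ section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
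Choose a rational $\theta\in\Omega$. By Lemma \ref{regular},
$\M_\theta=\A_\theta$ is a smooth invariant section in the regular
level $\{F=f(\theta)\}$. Its orbits project to closed minimal
geodesics in the primitive class of direction $\theta$.
\end{proof}

\section{The phase portrait}
\label{separatrix}

Denote by $\M_\theta^\pm(x)$ the vector of $\M_\theta^\pm$ over
$x\in\T$. By (M3), rays from one point with different directions leave
it in the cyclic order of their directions. So the map
$\theta\mapsto\M_\theta(x)$, defined for irrational $\theta\in\Omega$,
is a strictly monotone map from a dense subset of $S^1$ to the fibre.
By Lemma \ref{all} its one-sided limits at any $\theta$ are
$\M_\theta^-(x)$ and $\M_\theta^+(x)$. As for any such map, the closed
arcs
$$[\M_\theta^-(x),\M_\theta^+(x)],\qquad\theta\in S^1,$$
partition the fibre and follow each other in the cyclic order of
$\theta$. Here an arc with equal ends is a point.

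Let $X_\theta$ be the union of these arcs over all $x$. The closed
sets $X_\theta$ partition $T_1\T$, and the boundary of $X_\theta$ is
$\M_\theta=\M_\theta^+\cup\M_\theta^-$.

\begin{proof}[Proof of Theorem \ref{zones}]
Let $L_1,L_2$ be the two sections, numbered so that the domain
consists of the open counterclockwise arcs from $L_1(x)$ to $L_2(x)$.
By Lemma \ref{section}, $L_i\subset\M_{\theta_i}$ for some $\theta_i$.
By Lemma \ref{M}, $L_i$ contains the non-empty set $\A_{\theta_i}$. As
the sections are disjoint, $\theta_1\neq\theta_2$. Choose
$\theta\in\Omega$ in the open counterclockwise arc from $\theta_1$ to
$\theta_2$. Then the smooth regular section $\M_\theta$ lies in the
domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chains}]
Let $\Theta$ be the set of $\theta$ with $\M_\theta^+=\M_\theta^-$. It
contains all irrational directions. We claim that the separatrix
chains are exactly the sets $X_\theta$ with $\theta\notin\Theta$. In
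particular, there are at most countably many of them.

Let $\theta\notin\Theta$. The sections $\M_\theta^\pm$ are distinct.
They are Lipschitz by Lemma \ref{section} and singular by Lemma
\ref{regular}. Their intersection $\A_\theta$ is the union of the
periodic minimal orbits of direction $\theta$. Any invariant section
lies in some $\M_{\theta'}$, and so misses the interior of $X_\theta$.
Thus $X_\theta$ is a separatrix chain.

Conversely, let $X$ be a separatrix chain of direction $\theta$. Its
two boundary sections lie in $\M_\theta$, by Lemma \ref{section}, and
they meet only in $\A_\theta$. So $\theta\notin\Theta$, and their
union is all of $\M_\theta$. The complement of $X_\theta$ is connected
and contains invariant sections, so it lies outside $X$. Hence
$X=X_\theta$, and the claim is proved.

The complement $Y$ of the chains is therefore the disjoint union of
the sections $X_\theta=\M_\theta$, $\theta\in\Theta$. By Lemma
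\ref{section}, no other invariant section meets $Y$. By Lemma
\ref{all}, each of these sections is a uniform limit of regular ones
from both sides. Finally, the set $\bigcup_\theta\M_\theta$ of all
minimal vectors is compact, so the continuous map
$$(\pi,\rho):\bigcup_{\theta\in S^1}\M_\theta\to\T\times S^1$$
is closed. The preimage of $\T\times\Theta$ is $Y$, and the map is
bijective over this set. So it restricts to a homeomorphism
$Y\to\T\times\Theta$ which takes $\M_\theta$ to $\T\times\{\theta\}$.
This is the required $C^0$ foliation.
\end{proof}

\section{Remarks on condition $\aleph$}
\label{remarks}

The proofs show what remains true without condition $\aleph$. For
$p>1$, every $C^1$ integral has a level component which contains a
critical point and meets every fibre in an uncountable set. This is
Theorem \ref{K} together with the first half of the proof of Lemma
\ref{criterion}. It does not decide whether a surface of higher genus
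can carry a smooth integral with a dense set of regular points.

For $p=1$, condition $\aleph$ served only to show that $f$ is constant
on no arc. Theorems \ref{torus}, \ref{zones} and \ref{chains}
therefore hold for every $C^3$ integral with this property.

\end{document}
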